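\documentclass[a4paper,11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumerate}
\newtheorem{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem*{notation}{Notation}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\PP}{\mathbb{P}}

\title{Surfaces attaining the Homma--Kim bound:\\
a short proof of the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Homma and Kim determined the surfaces in $\PP^3$ over $\Fq$ that have no
$\Fq$-plane components and attain their elementary bound for the number of
rational points. We give a short, self-contained proof of this
classification. The equation of the surface is expanded along two skew
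lines, and one substitution yields both the possible degrees and the
equation itself. Only linear algebra and basic facts on finite fields
are used.
\end{abstract}

\section{Introduction}
Homma and Kim \cite{HK13} showed that the number of $\Fq$-points of a
surface $S \subset \PP^3$ of degree $d$, defined over $\Fq$ and having no
$\Fq$-plane components, satisfies
\begin{equation}\label{bound}
 N_q(S) \leq (d-1)q^2+dq+1 .
\end{equation}
In \cite{HK15} they classified the cases of equality. The purpose of this
note is to give a simpler proof of that result.

\begin{itheorem}[Homma--Kim]\label{main}
Let $S \subset \PP^3$ be a surface of degree $d$ over $\Fq$ having no
$\Fq$-plane components, and suppose that $N_q(S)=(d-1)q^2+dq+1$.
Then, in suitable coordinates over $\Fq$, one of the following holds:
\begin{enumerate}[{\rm (i)}]
\item $d=2$, and $S$ is given by $X_0X_1-X_2X_3=0$;
\item $q$ is a square, $d=\sqrt{q}+1$, and $S$ is given by
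\[
 X_0^{\sqrt{q}+1}+X_1^{\sqrt{q}+1}+X_2^{\sqrt{q}+1}+X_3^{\sqrt{q}+1}=0 ;
\]
\item $d=q+1$, and $S$ is given by
$X_0X_1^q-X_0^qX_1+X_2X_3^q-X_2^qX_3=0$.
\end{enumerate}
\end{itheorem}

The proof in \cite{HK15} rests on three substantial results about plane
curves. The degree is found from the Sziklai bound \cite{HK09,HK10a,HK10b}
and the Hasse--Weil bound for singular curves \cite{AP}. Case (ii) is
referred to \cite{HK16}, where it is deduced from the characterization of
Hermitian curves in \cite{HSTV}. Both steps need extra arguments for $q=4$.
Tironi \cite{Tir} extended the theorem to hypersurfaces, and his treatment
of surfaces depends on the same three results.

None of them is needed here, and no value of $q$ is exceptional. We keep the
starting point of \cite[\S 3]{HK16}: a plane through a line of $S$ cuts $S$
in $d$ concurrent lines. This is reproved in Section~2 by a direct count.
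The new part is Section~3 together with Proposition~\ref{middle}. There we
show that $e=d-1$ is a power of the characteristic, and that two skew lines
of $S$ are joined by lines of $S$ according to the map $s \mapsto s^e$.
The symmetry between the two lines forces $s^{e^2}=s$ on $\Fq$, which gives
the degree, and the joining lines then determine the equation. Lines on a
surface were also used to constrain its equation by Page, Ryan and Smith
\cite{PRS}, who characterized the Fermat surfaces of degree $p^r+1$ among
smooth surfaces by their number of lines.

\begin{notation}
The characteristic of $\Fq$ is $p$, and $\theta_q(r)=q^r+\dots+q+1$.
All points, lines, planes, polynomials and changes of coordinates are taken
over $\Fq$. A hypersurface $X$ of degree $\delta$ is given by a nonzero form
of degree $\delta$, which may be reducible or have repeated factors, and
$N_q(X)$ is its number of points. A line \emph{lies on} $X$ if the form
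restricts to the zero polynomial on it. Any other line contains at most
$\delta$ points of $X$.
\end{notation}

\section{Some elementary counts}
We begin with a standard observation. For a sharper form in the case of
smooth surfaces, see \cite[Proposition~2]{Vol}.

\begin{lemma}\label{count}
Let $X \subset \PP^n$ be a hypersurface of degree $\delta$ with
$N_q(X) > 1+(\delta-1)\theta_q(n-1)$. Then through each point of $X$ there
passes a line lying on $X$.
\end{lemma}
\begin{proof}
If a point $P$ of $X$ were on no such line, each of the $\theta_q(n-1)$
lines through $P$ would contain at most $\delta-1$ further points of $X$.
\end{proof}

\subsection{Plane curves}
The only fact on curves that we need is an affine version of a bound of
Segre \cite{Seg}.

\begin{lemma}\label{curve}
Let $C \subset \PP^2$ be a curve of degree $e$ with $1 \leq e<q$, and let
$l$ be a line. Then $C$ has at most $eq$ points outside $l$. If it has
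exactly $eq$, then $C$ consists of $e$ distinct lines, different from $l$,
through one point of $l$.
\end{lemma}
\begin{proof}
Suppose that $C$ has at least $eq$ points outside $l$. Since
$eq>1+(e-1)(q+1)$, Lemma~\ref{count} shows that these points are covered by
the lines on $C$ other than $l$. There are at most $e$ such lines, and each
has $q$ points outside $l$. Hence $C$ has exactly $eq$ points outside $l$,
there are exactly $e$ such lines, and no two of them meet outside $l$.
They therefore all meet $l$ in the same point.
\end{proof}

\subsection{Space surfaces}
For the surface in Theorem~\ref{main} we have $d \geq 2$, because $S$ is not
a plane, and $d \leq q+1$, because $N_q(S) \leq \theta_q(3)$. The case
$d=q+1$ is postponed to Subsection~\ref{filling}. Until then we work under
the following assumptions.

\begin{setting}\label{setting}
The surface $S=\{F=0\} \subset \PP^3$ has no plane components, its degree is
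$d=e+1$ with $1 \leq e<q$, and $N_q(S)=(q+1)(eq+1)$.
\end{setting}

The next lemma is from \cite[\S 3]{HK16}, as is the idea of summing over the
planes through a line.

\begin{lemma}\label{pencil}
Some line lies on $S$. If $l$ is any line on $S$ and $H$ is a plane
containing $l$, then the curve $S \cap H$ consists of $d$ distinct
concurrent lines, one of which is $l$.
\end{lemma}
\begin{proof}
Since $N_q(S)-(1+e\,\theta_q(2))=q-e>0$, the first assertion follows from
Lemma~\ref{count}. For each of the $q+1$ planes $H \supset l$, the
restriction of $F$ to $H$ is nonzero, so $S \cap H$ is the sum of $l$ and a
curve $C_H$ of degree $e$. The surface has $(q+1)eq$ points outside $l$, and
by Lemma~\ref{curve} each $C_H$ contains at most $eq$ of them. So each $C_H$
contains exactly $eq$, and the second part of Lemma~\ref{curve} applies.
\end{proof}

We call the common point of these $d$ lines the \emph{vertex} of $H$.

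\section{The degree}
In this section $x,y,z,w$ denote coordinates of $\PP^3$.

\begin{lemma}\label{power}
Suppose that the line $l=\{z=w=0\}$ lies on $S$, and write
\[
 F \equiv zA(x,y)+wB(x,y) \pmod{(z,w)^2} .
\]
For $(a,b) \in \Fq^2 \setminus \{0\}$, let $H_{a,b}$ be the plane spanned by
$l$ and $(0,0,a,b)$. Then $aA+bB$ is a nonzero constant times the $e$-th
power of a linear form, whose zero on $l$ is the vertex of $H_{a,b}$.
In particular,
\[
 A=c_1L_1^e, \qquad B=c_2L_2^e
\]
with $c_1,c_2 \in \Fq^*$ and linearly independent linear forms $L_1,L_2$
in $x,y$.
\end{lemma}
\begin{proof}
By Lemma~\ref{pencil},
\[
 F(x,y,au,bu)=u\prod_{i=1}^{e}\bigl(M_i(x,y)+\mu_i u\bigr),
\]
where the linear forms $M_i$ are nonzero and vanish at the vertex of
$H_{a,b}$. Hence they are proportional to one another. Comparing the
coefficients of $u$ gives $aA+bB=M_1 \cdots M_e$, which is the first
assertion. If $L_1$ and $L_2$ were proportional, one of the forms $aA+bB$
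would be zero.
\end{proof}

\begin{lemma}\label{normal}
The integer $e$ is a power of $p$, possibly $p^0=1$. Moreover, the
coordinates can be chosen so that
\begin{equation}\label{decomposition}
 F=F_1+\dots+F_e, \qquad F_1=x^ez+y^ew,
\end{equation}
where $F_k$ is homogeneous of degree $e+1-k$ in $x,y$ and of degree $k$
in $z,w$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{power} to some line of $S$. Since $L_1$ and $L_2$ are
independent, the planes $H_{1,0}$ and $H_{0,1}$ have different vertices.
In each of these planes choose a line of $S$ other than their intersection.
The chosen lines meet that intersection in different points, so they
are skew.

Now take new coordinates in which these two skew lines are $\{z=w=0\}$ and
$\{x=y=0\}$. Every monomial of $F$ then involves one of $x,y$ and one of
$z,w$, so $F=F_1+\dots+F_e$ with $F_k$ of the stated degrees.
By Lemma~\ref{power}, $F_1=c_1zL_1^e+c_2wL_2^e$. Using $L_1,L_2,c_1z,c_2w$
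as coordinates, we obtain \eqref{decomposition}.

By Lemma~\ref{power} with $a=b=1$, we have $x^e+y^e=c(\lambda x+\mu y)^e$
for some constants $c,\lambda,\mu$, which are necessarily nonzero. Thus $p$
divides $\binom{e}{i}$ for $0<i<e$, that is, $(1+T)^e=1+T^e$ in
$\mathbb{F}_p[T]$. Write $e=p^rh$ with $p \nmid h$. The coefficient of
$T^{p^r}$ in $(1+T)^e=(1+T^{p^r})^h$ is $h \neq 0$, so $e=p^r$.
\end{proof}

We fix these coordinates. The lines $l=\{z=w=0\}$ and $m=\{x=y=0\}$ lie
on $S$. The rest of the argument comes from the following identity.

\begin{proposition}\label{key}
For $1 \leq k \leq e$ and all $s,t \in \Fq$,
\begin{equation}\label{identity}
 F_k(s,t,t^e,-s^e)=0 .
\end{equation}
\end{proposition}
\begin{proof}
We may assume that $(s,t) \neq (0,0)$. Put $P=(s,t,0,0) \in l$ and
$Q=(0,0,t^e,-s^e) \in m$. The form $t^ex^e-s^ey^e$ vanishes at $P$, so by
Lemma~\ref{power} the plane spanned by $l$ and $Q$ has vertex $P$. Since $Q$
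is a point of $S$ in that plane, the line $PQ$ lies on $S$. Hence
\[
 F(s,t,ut^e,-us^e)=\sum_{k=1}^{e}u^kF_k(s,t,t^e,-s^e)
\]
is the zero polynomial in $u$.
\end{proof}

\begin{theorem}\label{degree}
Under Setting~{\rm \ref{setting}}, either $e=1$ or $e^2=q$. Moreover,
$F_e=\alpha(xz^e+yw^e)$ for some $\alpha \in \Fq^*$.
\end{theorem}
\begin{proof}
The part of $F$ that is linear in $x,y$ is $F_e$. So Lemma~\ref{power},
applied to $m$ with the pairs $x,y$ and $z,w$ interchanged, gives
\[
 F_e=xA'(z,w)+yB'(z,w),
\]
where $A'$ and $B'$ are nonzero multiples of $e$-th powers of linear forms.
Taking $k=e$ and $(s,t)=(1,0),(0,1)$ in \eqref{identity}, we find
$A'(0,-1)=B'(1,0)=0$. Hence $A'=\alpha z^e$ and $B'=\beta w^e$ with
$\alpha\beta \neq 0$. Since $e$ is a power of $p$, we have $(-1)^e=-1$ in
$\Fq$, and \eqref{identity} with $k=e$ and $t=1$ becomes
\[
 \alpha s=\beta s^{e^2} \qquad \text{for all } s \in \Fq .
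\]
Thus $\alpha=\beta$, and $s^{e^2}=s$ on $\Fq$. Write $q=p^n$ and $e=p^r$,
so that $0 \leq r<n$. The automorphism $s \mapsto s^p$ of $\Fq$ has order
$n$, so $n$ divides $2r$. Therefore $r=0$ or $2r=n$.
\end{proof}

\section{The equation}
By Theorem~\ref{degree}, the degree of the surface in Theorem~\ref{main} is
$2$, $\sqrt{q}+1$ or $q+1$. It remains to find its equation in each case.

\subsection{$d=2$}
Here $e=1$, and \eqref{decomposition} says that $F=xz+yw$. This is (i), with
$(X_0,X_1,X_2,X_3)=(x,z,y,-w)$.

\subsection{$d=\sqrt{q}+1$}
Here $e \geq 2$ and $e^2=q$.

\begin{proposition}\label{middle}
We have $F=x^ez+y^ew+\alpha(xz^e+yw^e)$.
\end{proposition}
\begin{proof}
In view of \eqref{decomposition} and Theorem~\ref{degree}, we must show that
$F_k=0$ for $2 \leq k \leq e-1$. For such $k$, the binary form
$F_k(x,y,y^e,-x^e)$ has degree
\[
 (e+1-k)+ek \leq e+1+(e-1)^2=e^2-e+2 \leq q .
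\]
By \eqref{identity} it vanishes at all $q+1$ points of $\PP^1$, so it is
zero. The substitution $(z,w)=(y^e,-x^e)$ sends a monomial
$x^iy^{e+1-k-i}z^{k-j}w^j$ of $F_k$, up to sign, to a monomial in which $x$
has exponent $i+ej$. Since $0 \leq i \leq e+1-k<e$, this exponent determines
$i$ and $j$. So there is no cancellation, and $F_k=0$.
\end{proof}

Two explicit changes of coordinates now lead to (ii). The plane $\{y=0\}$
contains $m$, so by Lemma~\ref{pencil} the form
\[
 F(x,0,z,w)=xz(x^{e-1}+\alpha z^{e-1})
\]
splits into linear factors over $\Fq$. Hence $1+\alpha\gamma^{e-1}=0$ for
some $\gamma \in \Fq^*$. After replacing $z,w$ by $\gamma z,\gamma w$ and
dividing by $\gamma$, we have
\[
 F=(x^ez-xz^e)+(y^ew-yw^e).
\]
Choose $\omega \in \Fq \setminus \mathbb{F}_e$. Since $\omega^{e^2}=\omega$,
\[
 (x+\omega z)^{e+1}-(x+\omega^ez)^{e+1}=(\omega-\omega^e)(x^ez-xz^e),
\]
and likewise for $y,w$. The norm map $\Fq \to \mathbb{F}_e$ is surjective,
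so there is $\varepsilon \in \Fq$ with $\varepsilon^{e+1}=-1$. As
$\omega^e \neq \omega$, the forms
\[
 X_0=x+\omega z, \quad X_1=\varepsilon(x+\omega^ez), \quad
 X_2=y+\omega w, \quad X_3=\varepsilon(y+\omega^ew)
\]
are coordinates, and
$(\omega-\omega^e)F=X_0^{e+1}+X_1^{e+1}+X_2^{e+1}+X_3^{e+1}$.
This is (ii).

\subsection{$d=q+1$}\label{filling}
In this case $N_q(S)=\theta_q(3)$, so the equation $F(X_0,\dots,X_3)$ of $S$
vanishes on all of $\Fq^4$. The result goes back to Tallini \cite{Tal}.
We use an alternating matrix as in \cite{HK15}, but obtain it directly.

For $i<j$, set the two variables other than $X_i,X_j$ equal to zero in $F$.
The resulting binary form of degree $q+1$ vanishes at all points of $\PP^1$,
so it equals $a_{ij}(X_iX_j^q-X_i^qX_j)$ for some $a_{ij} \in \Fq$.
Consequently every monomial of
\[
 G=F-\sum_{i<j}a_{ij}(X_iX_j^q-X_i^qX_j)
\]
involves at least three variables, and so $G$ has degree at most $q-1$ in
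each variable. Since $G$ vanishes on $\Fq^4$, it is zero. Thus
$F=\sum_{i,j}a_{ij}X_iX_j^q$, where we put $a_{ji}=-a_{ij}$ and $a_{ii}=0$.

A linear change of coordinates over $\Fq$ commutes with taking $q$-th
powers, so it transforms $(a_{ij})$ as the matrix of an alternating bilinear
form. This form is nonzero, so it has rank $2$ or $4$, and in a standard
basis $F$ becomes, respectively,
\[
 X_0X_1^q-X_0^qX_1 \qquad \text{or} \qquad
 X_0X_1^q-X_0^qX_1+X_2X_3^q-X_2^qX_3 .
\]
The first polynomial is divisible by $X_0$, whereas $S$ has no plane
components. Hence (iii) holds, and the proof of Theorem~\ref{main} is
complete. \qed

\end{document}
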